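\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Time-periodic plane flow around a turning obstacle]
{Existence and far field of the two-dimensional time-periodic Navier-Stokes flow around a turning obstacle with large velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

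\begin{abstract}
In this paper, we study the planar incompressible Navier-Stokes flow around a rigid obstacle of arbitrary shape whose translational and angular velocities are periodic in time. Let $2\pi\alpha$ be the angle through which the obstacle turns in one period. If $\alpha$ is not an integer, we construct a time-periodic strong solution that tends to zero in mean square on large circles. For a given bound on the motion, we then prove that, apart from finitely many rational values of $\alpha$, the solution is pointwise asymptotic to a circular vortex whose strength is given by the mean torque. The motion may be arbitrarily large, and neither symmetry nor a Diophantine condition is assumed.
\end{abstract}
\keywords{Navier-Stokes equations, time-periodic solution, planar exterior domain, rotating obstacle, small divisors}
\subjclass[2020]{35Q30; 35B10; 76D05}
\maketitle

\section{Introduction}
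This paper deals with the two-dimensional incompressible Navier-Stokes equations in a frame that moves with a rigid obstacle:
\begin{equation}\label{eq}
\begin{cases}
U_t+(U-V)\cdot\nabla U+\omega U^\perp-\Delta U+\nabla P=0,\quad x\in\Omega,\ t\in\R,\\
\dv U=0.
\end{cases}
\end{equation}
The unknowns are the velocity $U=(U^1,U^2)$ and the pressure $P$. The viscosity is normalized to one, $x^\perp=(-x_2,x_1)$, and
\[
V(x,t)=\xi(t)+\omega(t)x^\perp
\]
is the velocity of the obstacle. Both $\xi$ and $\omega$ are given $C^1$ functions of period $T$. The fluid fills $\Omega=\R^2\setminus\B$, where $\B$ is the closure of a bounded, simply connected, smooth domain.

We seek solutions with
\begin{equation}\label{bc}
U=V\ \text{ on }\pt\Omega,\qquad U(x,t+T)=U(x,t),
\end{equation}
and with the far-field condition
\begin{equation}\label{far}
U(x,t)\to0\quad\text{as }|x|\to\infty.
\end{equation}

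This problem describes a long cylinder that stirs an unbounded fluid by repeating one manoeuvre. An important role is played by the rotation number
\begin{equation}\label{alpha}
\alpha\triangleq\frac1{2\pi}\int_0^T\omega(t)\,dt .
\end{equation}
If $\alpha\notin\Z$, the displacement of the obstacle over one period is a rotation by $2\pi\alpha$ about a fixed centre. In the moving frame this centre is the unique $T$-periodic solution $x_c(t)$ of $x_c'=-V(x_c,t)$. For rotation about a fixed axis, $\xi=0$ and $x_c=0$.

In the plane, \eqref{far} is hard to obtain, because a finite Dirichlet integral does not control the velocity at infinity. The steady flow past a translating obstacle is the classical example. Leray \cite{Leray} constructed solutions for data of any size, and by the work of Gilbarg and Weinberger \cite{GW}, Amick \cite{Amick}, and Korobkov, Pileckas and Russo \cite{KPR} they have a limit at infinity. At small Reynolds numbers, Finn and Smith \cite{FS} found solutions with the prescribed limit, and Korobkov and Ren \cite{KR} showed that Leray's solutions attain it. At large Reynolds numbers the question is open; see \cite{KZ}. For a uniformly rotating obstacle, Hishida \cite{H2016} discovered that rotation removes the Stokes paradox and produces the profile $x^\perp/|x|^2$ in the steady linear problem. Higaki, Maekawa and Nakahara \cite{HMN} solved the steady nonlinear problem for small angular velocity, and Hishida and Kyed \cite{HK} identified the leading term of small steady flows. Gallagher, Higaki and Maekawa \cite{GHM} treated any angular velocity when the obstacle is a disk.

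For time-periodic motions, most of the theory is three-dimensional. Galdi and Silvestre \cite{GS} obtained weak solutions for large data and strong solutions for small data. Pointwise decay for small data was proved by Galdi \cite{G2021} and Hishida \cite{H2022}. In two dimensions, Galdi \cite{G2013} solved \eqref{eq}--\eqref{far} when $\omega=0$ and $\xi$ is small with nonzero mean. For an obstacle without symmetry, we know of no published solution of \eqref{eq}--\eqref{far} with a non-constant angular velocity, even a small one.

Our aim is to solve this problem for motions of any size with $\alpha\notin\Z$. We use the following notation.

$\bullet$ $B_R=\{|x|<R\}$, $B_R^c=\R^2\setminus B_R$, $\Omega_R=\Omega\cap B_R$ and $A_R=\{R/2<|x|<2R\}$. A number is called dyadic if it is a power of $2$.

$\bullet$ $\nabla^\perp=(-\pt_2,\pt_1)$, $\curl u=\pt_1u^2-\pt_2u^1$ and $\D(u)=\frac12(\nabla u+(\nabla u)^T)$. The outward unit normal of the fluid domain is $\nu$.

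$\bullet$ $Q_\beta$ is the rotation by the angle $\beta$. In polar coordinates $(r,\theta)$ we write $u=u_re_r+u_\theta e_\theta$. For a scalar $w$, its mean over $\theta$ is $\overline w$, and $\widetilde w=w-\overline w$. Its $n$-th Fourier mode, including the factor $e^{in\theta}$, is $w_n$.

$\bullet$ $\varphi$ is a smooth, radial, radially nonincreasing function with $\varphi=1$ on $B_1$ and $\varphi=0$ on $B_2^c$. We put
\begin{equation}\label{cut}
\varphi_R(x)=\varphi(x/R),\qquad \eta_R=\varphi_R-\varphi_{R/2},\qquad b_R=\varphi_R\,x^\perp .
\end{equation}

$\bullet$ A \emph{strong solution} is a $T$-periodic solution $(U,P)$ of \eqref{eq}--\eqref{bc} such that $U$, $U_t$ and $P$ are square integrable on bounded subsets of $\Omega\times\R$ and
\[
\E(U,P)\triangleq\sup_t\|\nabla U\|_{L^2(\Omega)}^2+\int_0^T\big(\|\nabla^2U\|_{L^2(\Omega)}^2+\|\nabla P\|_{L^2(\Omega)}^2\big)dt<\infty .
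\]

The Navier-Stokes scaling does not change $\alpha$, so we may take $\B\subset B_1$. Our results are the following two theorems.

\begin{theorem}\label{main1}
Let $M>0$ be arbitrary, and suppose that
\begin{equation}\label{data}
\|\xi\|_{C^1}+\|\omega\|_{C^1}\le M,\qquad \alpha\notin\Z .
\end{equation}
Then there is a strong solution with $\E(U,P)\le E_0$, where $E_0$ depends only on $\Omega$, $T$ and $M$. Moreover, every strong solution satisfies \eqref{far} in the sense that
\begin{equation}\label{meanfar}
\lim_{r\to\infty}\ \sup_t\int_0^{2\pi}|U(r,\theta,t)|^2d\theta=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
For any $M,E,k>0$ there is $q_0$, depending only on $\Omega$, $T$, $M$, $E$ and $k$, with the following property. Suppose that \eqref{data} holds and that $\alpha$ falls under one of two cases:\\
(1) $\alpha$ is irrational;\\
(2) $\alpha$ is a reduced fraction with denominator at least $q_0$.

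Then every strong solution with $\E(U,P)\le E$ satisfies
\begin{equation}\label{profile}
U(x,t)=\frac{\M}{4\pi}\frac{x^\perp}{|x|^2}+O(|x|^{-2}),\qquad \curl U(x,t)=O(|x|^{-k})
\end{equation}
as $|x|\to\infty$, uniformly in $t$. Here
\begin{equation}\label{torque}
\M=\frac1T\int_0^T\!\!\int_{\pt\Omega}(x-x_c(t))^\perp\cdot\big(2\D(U)\nu-P\nu\big)\,ds\,dt
\end{equation}
is the mean torque that the obstacle exerts on the fluid.
\end{theorem}

Since $|\alpha|\le MT/2\pi$, the solution of Theorem \ref{main1} satisfies \eqref{profile} for all but finitely many $\alpha$, once $\Omega$, $T$, $M$ and $k$ are fixed. For irrational $\alpha$, \eqref{profile} holds for every strong solution and every $k$. For the exceptional non-integer fractions we prove only \eqref{meanfar}. The case $\alpha\in\Z$ contains the open problem of the uniformly translating obstacle, and we do not treat it.

Two of our test fields adapt a device of Chen and Zhang \cite{CZ}, who studied a compressible flow around a rapidly rotating obstacle. Refining the cut-off used by Hishida \cite{H1999}, they cut off the rigid velocity by a radial function that varies on a long scale. A radial cut-off commutes with the unbounded operator $x^\perp\cdot\nabla$, and the second derivatives of the resulting field are pointwise small even though the motion is large. They also modify the material derivative so that it respects the boundary condition. We use similar constructions, though none of the results of \cite{CZ}, in three places. The Lie derivative along $x^\perp-b_1$ preserves the no-slip condition, and this leads to a global bound for $\nabla P$ (Lemma \ref{lie}). Testing with slowly cut-off translations shows that the mean velocity on a large annulus hardly changes in one period. Since it also turns by $2\pi\alpha$, it must be small (Lemma \ref{mean}). Testing with the slowly cut-off rotation $b_R$ identifies the coefficient $\M$.

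The main new difficulty lies in Theorem \ref{main2}. In a steady flow, rotation damps all nonzero angular modes with a uniform gap. In a periodic flow, the $n$-th mode is controlled only through the divisor $e^{2\pi in\alpha}-1$, which can vanish or be arbitrarily small. We approximate $\alpha$ by a single fraction with large denominator $q$. For $R\ge q^2$ this gives a Poincar\'e inequality for the vorticity on $A_R$ with constant $R/q$. As a result, the vorticity gradient decays quickly as long as the non-circular part of the velocity is much smaller than $q^2/R$ (Lemma \ref{contr}). Vinogradov's estimate for sums of small divisors gives this smallness near $R=q^2$ (Lemma \ref{vel}), and an induction carries it to all larger radii.

Section 2 collects the auxiliary inequalities. In Section 3 we reduce the problem, derive the \textit{a priori} estimates and the far-field estimates, and prove both theorems.

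\section{Preliminaries}
This section contains the elliptic and arithmetic tools. The first is the classical Leray-Hopf extension.

\begin{lemma}\label{hopf}
Assume \eqref{data}. There is a solenoidal $T$-periodic field $a$, supported in $B_1$ and equal to $V$ near $\B$, such that $|a|+|\nabla a|+|\nabla^2a|+|a_t|\le C(\Omega,M)$ and
\begin{equation}\label{hopfineq}
\big\||a||v|\big\|_{L^2(\Omega)}\le\tfrac14\|\nabla v\|_{L^2(\Omega)}\quad\text{for all }v\in H^1_0(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
We have $V=\nabla^\perp\Psi$ with $\Psi=\xi^2x_1-\xi^1x_2+\frac12\omega|x|^2$. Let $d=\dist(\cdot,\B)$. For small $\delta>0$, take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ near $\B$, $\zeta=0$ where $d\ge\delta$, and $|\nabla\zeta|\le\delta/d$ (see \cite[Section III.6]{Galdi}). Then $a=\nabla^\perp(\zeta\Psi)$ satisfies $|a|\le CM\delta/d$ in $\Omega$. Hardy's inequality $\|v/d\|_{L^2(\Omega_1)}\le C\|\nabla v\|_{L^2(\Omega)}$ gives \eqref{hopfineq} for small $\delta$.
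\end{proof}

For $L\ge4$, let $\PP$ be the Helmholtz projection of $L^2(\Omega_L)$, and let $\A=-\PP\Delta$ be the Stokes operator. Its domain $D(\A)$ consists of the solenoidal fields in $H^2\cap H^1_0(\Omega_L)$. We need three estimates that are uniform in $L$. The first is of the type used by Heywood \cite{Hey}.

\begin{lemma}\label{stokes}
There is $C=C(\Omega)$ such that, for $v\in D(\A)$ and with norms and scalar products taken on $\Omega_L$,
\begin{align}
\|\nabla^2v\|_{L^2}&\le C(\|\A v\|_{L^2}+\|\nabla v\|_{L^2}),\label{st1}\\
\|(I-\PP)(v\cdot\nabla v)\|_{L^2}&\le C\|\nabla v\|_{L^2}^2,\label{st2}\\
|(v\cdot\nabla v,\A v)|&\le C\|\nabla v\|_{L^2}^2\|\nabla^2v\|_{L^2}.\label{st3}
\end{align}
\end{lemma}
\begin{proof}
Write $\A v=-\Delta v+\nabla\Pi$ with $\int_{\Omega_3}\Pi=0$, and $v=\nabla^\perp\psi$ with $\psi=0$ on $\pt\Omega$. The inequalities of Poincar\'e and Ne\v{c}as give
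\[
\|\psi\|_{H^2(\Omega_3)}+\|\Pi\|_{L^2(\Omega_3)}\le C(\|\A v\|_{L^2}+\|\nabla v\|_{L^2}).
\]
The pairs $(\nabla^\perp(\varphi\psi),\varphi\Pi)$ and $(\nabla^\perp((1-\varphi)\psi),(1-\varphi)\Pi)$ solve Stokes problems with zero boundary values in $\Omega_3$ and in $B_L$, respectively. Their forces are bounded in $L^2$ by the right side of \eqref{st1}. Now \eqref{st1} follows from the $H^2$ estimate for the Stokes problem \cite[Section IV.6]{Galdi}, whose constant for second derivatives in $B_L$ is independent of $L$ by scaling.

For \eqref{st2} we use Wente's inequality (\cite{Wente}, \cite[Lemma A.1]{BC}). It states that, with an absolute constant,
\[
\Big|\int_{B_L}g_1\nabla^\perp g_2\cdot\nabla g_3\,dx\Big|\le C\prod_{i=1}^3\|\nabla g_i\|_{L^2(B_L)}
\]
for $g_1\in H^1_0\cap L^\infty(B_L)$ and $g_2,g_3\in H^1(B_L)$. Since $\dv v=0$, we have $v\cdot\nabla v=v^1\nabla^\perp v^2-v^2\nabla^\perp v^1$. Extend $v$ by zero to $\B$. Any $\phi\in H^1(\Omega_L)$ has an extension with $\|\nabla\phi\|_{L^2(B_L)}\le C(\Omega)\|\nabla\phi\|_{L^2(\Omega_L)}$. Hence $|(v\cdot\nabla v,\nabla\phi)|\le C\|\nabla v\|_{L^2}^2\|\nabla\phi\|_{L^2}$, which is \eqref{st2}.

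Finally, $v\cdot\nabla v$ vanishes on $\pt\Omega_L$, and the square of a traceless $2\times2$ matrix is a multiple of the identity. Therefore
\[
(v\cdot\nabla v,\Delta v)=-\sum_{i,j,l}\int_{\Omega_L}\pt_lv^i\,\pt_iv^j\,\pt_lv^j\,dx=0 .
\]
Thus $(v\cdot\nabla v,\A v)=((I-\PP)(v\cdot\nabla v),\Delta v)$, and \eqref{st2} gives \eqref{st3}.
\end{proof}

Next, let $\K w=\frac1{2\pi}\frac{x^\perp}{|x|^2}*w$ be the Biot-Savart field of $w$. By Plancherel's theorem,
\begin{equation}\label{divcurl}
\|\nabla z\|_{L^2(\R^2)}=\|\curl z\|_{L^2(\R^2)}\quad\text{if }\dv z=0\text{ and }\nabla z\in L^2(\R^2).
\end{equation}
If $w\in L^2$ has compact support and zero integral, then
\begin{equation}\label{dual}
\|\K w\|_{L^2(\R^2)}=\sup\Big\{\Big|\int w\phi\,dx\Big|:\ \phi\in C_c^\infty(\R^2),\ \|\nabla\phi\|_{L^2}\le1\Big\}.
\end{equation}

\begin{lemma}\label{bs}
Let $w\in H^1(\R^2)$ be real, vanish outside $A_S$ and satisfy $\overline w=0$. With norms taken on $\R^2$, we have $\|\K w\|_{L^2}^2=\sum_n\|\K w_n\|_{L^2}^2$ and
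\begin{gather}
|n|\|\K w_n\|_{L^2}\le2S\|w_n\|_{L^2},\qquad |n|\|w_n\|_{L^2}\le2S\|\nabla w_n\|_{L^2},\label{bs1}\\
\|\K w\|_{L^\infty}\le CS^{-\frac12}\sum_{n\ne0}\|\K w_n\|_{L^2}^{\frac12}\|w_n\|_{L^2}^{\frac12}\le CS^{\frac12}\|w\|_{L^2}^{\frac12}\|\nabla w\|_{L^2}^{\frac12},\label{bs2}\\
\osc_{A_R}\K w\le C\min\{S^2/R^2,R/S\}\,\|\K w\|_{L^\infty}\quad\text{for all }R>0.\label{bs3}
\end{gather}
\end{lemma}
\begin{proof}
The polar components of $\K w_n$ are radial functions times $e^{in\theta}$. So these fields are orthogonal, and $|\K w_n|$ is radial. The identities $inw_n=x^\perp\cdot\nabla w_n=\dv(x^\perp w_n)$, together with \eqref{dual}, give \eqref{bs1}.

For $r\ge S/2$, by \eqref{divcurl},
\[
|\K w_n|^2(r)\le2\int_r^\infty|\K w_n||\nabla\K w_n|\,dr'\le CS^{-1}\|\K w_n\|_{L^2}\|w_n\|_{L^2}.
\]
In $B_{S/2}$ the field $\K w$ is harmonic, so the first inequality of \eqref{bs2} follows from the maximum principle. By \eqref{bs1}, the $n$-th term of the sum is at most $CS|n|^{-1}\|w_n\|_{L^2}^{1/2}\|\nabla w_n\|_{L^2}^{1/2}$. H\"older's inequality then gives the second one.

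The function $F=(\K w)^1-i(\K w)^2$ is holomorphic in $z=x_1+ix_2$ off $\overline{A_S}$, and it is $O(|z|^{-2})$ at infinity. The maximum principle and the Schwarz lemma give $|F(z)|\le(2S/|z|)^2\|F\|_{L^\infty}$ for $|z|>2S$, and $|F(z)-F(0)|\le4|z|S^{-1}\|F\|_{L^\infty}$ for $|z|<S/2$. This proves \eqref{bs3} for $R\ge4S$ and for $R\le S/4$. The remaining case is trivial.
\end{proof}

We call an integer $q\ge2$ \emph{admissible} for $\alpha$ if $|\alpha-j/q|\le q^{-2}$ for some integer $j$ coprime to $q$. By Dirichlet's theorem, an irrational number has arbitrarily large admissible $q$. For a non-integer reduced fraction, its own denominator is admissible. Put
\[
\gamma_n\triangleq|e^{2\pi in\alpha}-1|\ge4\dist(n\alpha,\Z).
\]

\begin{lemma}\label{arith}
If $q$ is admissible for $\alpha$, then
\begin{equation}\label{ar1}
\gamma_n\ge2/q\quad\text{for }0<|n|\le q/2 .
\end{equation}
Moreover, for $1\le X\le S$ and with an absolute constant $C$,
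\begin{equation}\label{ar2}
\sum_{0<|n|\le X}\frac1{\gamma_n+|n|/S}\le C\Big(\frac Sq+X+q\Big)\log(2Xq).
\end{equation}
\end{lemma}
\begin{proof}
For $0<|n|\le q/2$ the number $nj/q$ is not an integer. Hence $\dist(n\alpha,\Z)\ge q^{-1}-|n|q^{-2}\ge(2q)^{-1}$, which gives \eqref{ar1}. Vinogradov's lemma \cite[Lemma 2.2]{Vaughan} states that, for $X,Y\ge1$,
\[
\sum_{1\le n\le X}\min\Big\{\frac{XY}n,\frac1{\dist(n\alpha,\Z)}\Big\}\le CXY\Big(\frac1q+\frac1Y+\frac q{XY}\Big)\log(2Xq).
\]
Taking $Y=S/X$ gives \eqref{ar2}.
\end{proof}

\section{The case of a large motion}
Throughout this section \eqref{data} is assumed.

\subsection{Reduction of the problem}
We make one reduction for the construction of solutions and another for the study of the far field.

For the construction, we use Leray's invading domains, as in \cite{GS}. Let $a$ be given by Lemma \ref{hopf}, and put
\[
f\triangleq x^\perp-b_1,\qquad [f,v]\triangleq f\cdot\nabla v-v\cdot\nabla f .
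\]
Note that $[x^\perp,v]=x^\perp\cdot\nabla v-v^\perp$. Writing $U=a+v$, we replace \eqref{eq}--\eqref{far} by
\begin{equation}\label{eqL}
\begin{cases}
v_t+v\cdot\nabla v-\omega[f,v]-\Delta v+\nabla P=G(v),\quad \dv v=0\quad\text{in }\Omega_L\times\R,\\
v=0\ \text{ on }\pt\Omega_L,\qquad v(t+T)=v(t),
\end{cases}
\end{equation}
where
\begin{align*}
G(v)&\triangleq F(a)-(a-\xi)\cdot\nabla v-v\cdot\nabla a+\omega[b_1,v],\\
F(a)&\triangleq\Delta a-a_t-(a-V)\cdot\nabla a-\omega a^\perp .
\end{align*}
By Poincar\'e's inequality on $\Omega_2$,
\begin{equation}\label{G}
\|G(v)\|_{L^2(\Omega_L)}\le C(\Omega,M)\big(1+\|\nabla v\|_{L^2(\Omega_L)}\big).
\end{equation}

For the far field, let $(U,P)$ be any strong solution with $\E(U,P)\le E$, and extend $U$ to $\B$ by $V$. Let $\vartheta(t)=\int_0^t\omega$ and $Q=Q_{2\pi\alpha}$. Since $|(Q-I)z|=\gamma_1|z|$ for $z\in\R^2$ and $\gamma_1>0$, there is a unique $h$ with $h'=Q_\vartheta\xi$ and $h(T)=Qh(0)$. It satisfies
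\[
h(t+T)=Qh(t),\qquad |h|\le3MT/\gamma_1,\qquad x_c=-Q_{-\vartheta}h .
\]
We return to the inertial frame by
\begin{equation}\label{lab}
y=h(t)+Q_{\vartheta(t)}x,\qquad u(y,t)=Q_{\vartheta(t)}U(x,t),\qquad p(y,t)=P(x,t).
\end{equation}
Until Subsection \ref{final} we write $x$ for the variable $y$.

There is $E_1=E_1(\Omega,T,M,E)\ge2$ such that the obstacle stays inside $B_{R_0}$, where $R_0\triangleq E_1/\gamma_1$, and such that the following holds. The field $u\in C(\R;H^1_{\rm loc}(\R^2))$ is solenoidal, and
\begin{gather}
u_t+u\cdot\nabla u-\Delta u+\nabla p=0\quad\text{for }|x|>R_0,\label{H1}\\
u(Qx,t+T)=Qu(x,t),\qquad p(Qx,t+T)=p(x,t),\label{H2}\\
\sup_t\|\nabla u\|_{L^2(\R^2)}^2+\int_0^T\big(\|\nabla^2u\|_{L^2(B_{R_0}^c)}^2+\|\nabla p\|_{L^2(B_{R_0}^c)}^2\big)dt\le E_1 .\label{H3}
\end{gather}

\subsection{\textit{A priori} estimates on the approximate solutions}
In this subsection, norms are taken on $\Omega_L$, and $C$ depends only on $\Omega$, $T$ and $M$.

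\begin{proposition}\label{priori}
For every $L\ge4$, problem \eqref{eqL} has a solution with
\begin{equation}\label{est0}
\sup_t\|\nabla v\|_{L^2}^2+\int_0^T\big(\|\nabla^2v\|_{L^2}^2+\|\nabla P\|_{L^2}^2\big)dt\le C .
\end{equation}
\end{proposition}

The next lemma handles the term with an unbounded coefficient.

\begin{lemma}\label{lie}
If $v\in D(\A)$, then $[f,v]$ is solenoidal and belongs to $H^1_0(\Omega_L)$, and
\[
|([f,v],\A v)|\le C\|\nabla v\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
The bracket of two solenoidal fields is solenoidal. The field $f$ vanishes near $\pt\Omega$ and is tangent to $\pt B_L$, so $[f,v]$ has zero trace. Hence
\[
([f,v],\A v)=(\nabla[f,v],\nabla v).
\]
The integrand on the right is $\frac12f\cdot\nabla|\nabla v|^2$ plus terms bounded by $C(|\nabla f||\nabla v|^2+|\nabla^2f||v||\nabla v|)$. The first term has integral zero. For the others, note that $\nabla f$ is bounded and that $\nabla^2f$ vanishes outside $B_2$.
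\end{proof}

\begin{proof}[Proof of Proposition \ref{priori}]
Let $v$ first solve the Galerkin system for \eqref{eqL} in the span of finitely many eigenfunctions of $\A$. We test with $v$. Since $([x^\perp,v],v)=0$, \eqref{hopfineq} gives
\[
\frac12\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2=(v\cdot\nabla v,a)+(F(a),v)\le\frac12\|\nabla v\|_{L^2}^2+C .
\]
By Poincar\'e's inequality on $\Omega_L$, the map $v(0)\mapsto v(T)$ sends a large closed ball into itself. Brouwer's theorem gives a $T$-periodic Galerkin solution, and for this solution
\begin{equation}\label{dir}
\int_0^T\|\nabla v\|_{L^2}^2dt\le C .
\end{equation}

Next we test with $\A v$. For $Y=1+\|\nabla v\|_{L^2}^2$, Lemmas \ref{stokes} and \ref{lie} and \eqref{G} give
\[
\tfrac12Y'+\|\A v\|_{L^2}^2\le CY\big(\|\A v\|_{L^2}+Y^{\frac12}\big),
\]
and hence
\begin{equation}\label{Y}
Y'+\|\A v\|_{L^2}^2\le CY^2 .
\end{equation}
By \eqref{dir}, $Y(t_0)\le C$ for some $t_0$. Integrating $(\log Y)'\le CY$ from $t_0$ and using \eqref{dir} again, we get $Y\le C$ on $[t_0,t_0+T]$, hence for all $t$. Then \eqref{Y} and \eqref{st1} bound $\int_0^T\|\nabla^2v\|_{L^2}^2dt$.

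For fixed $L$, the Galerkin system also bounds $v_t$ in $L^2(0,T;L^2)$. The Aubin-Lions lemma therefore yields a solution of \eqref{eqL} with the same bounds. By Lemma \ref{lie}, $(I-\PP)[f,v]=0$, so its pressure is given by
\[
\nabla P=(I-\PP)\big(\Delta v-v\cdot\nabla v+G(v)\big).
\]
The bound for $\nabla P$ now follows from \eqref{st2} and \eqref{G}.
\end{proof}

\subsection{Estimates on the mean velocity and the vorticity}
In this subsection and the next, $u\in C(\R;H^1_{\rm loc}(\R^2))$ is any solenoidal field satisfying \eqref{H1}--\eqref{H3}. The constants $C$ depend only on $T$ and $E_1$. In particular, they do not depend on $\alpha$ or $q$. By \eqref{H2}, all rotation-invariant norms and means of $u$ are $T$-periodic.

Locally, $u\in L^\infty_tL^s_x$ for every $s<\infty$. By Serrin's interior regularity theorem \cite{Serrin}, $u$ and all its space derivatives are locally bounded in $\{|x|>R_0\}\times\R$. In this region the vorticity $W\triangleq\curl u$ satisfies
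\begin{equation}\label{vort}
W_t+u\cdot\nabla W-\Delta W=0,
\end{equation}
so $W_t$ and its space derivatives are locally bounded as well. This justifies the local computations below. We define
\[
m_R(t)\triangleq\frac{\int\eta_Ru\,dx}{\int\eta_R\,dx},\qquad Z(R)\triangleq\int_0^T\|\nabla W\|_{L^2(B_R^c)}^2dt .
\]
The function $Z$ is nonincreasing, and $Z(R_0)\le C$.

\begin{lemma}\label{mean}
There is $C_1=C_1(T,E_1)\ge8E_1$ such that, for $R\ge R_1\triangleq C_1/\gamma_1$ and all $t$,
\begin{gather}
|m_R(t)|\le R_1/R,\label{m1}\\
\|u\|_{L^4(A_R)}\le CR^{\frac12},\qquad\|\overline{u_\theta}\|_{L^\infty(A_R)}\le C,\label{m2}\\
\|uW\|_{L^2(A_R)}\le CR^{\frac1{60}}\|W\|_{H^1(A_R)}.\label{m3}
\end{gather}
\end{lemma}
\begin{proof}
The Poincar\'e-Sobolev inequality and the trace inequality, scaled from $A_1$, give
\begin{gather}
\|u-m_R\|_{L^s(A_R)}\le C_sR^{\frac2s}\|\nabla u\|_{L^2(A_R)},\qquad 1\le s<\infty,\label{poin}\\
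\sup_{R/2<r<2R}\int_0^{2\pi}|u|^2d\theta\le C\big(R^{-2}\|u\|_{L^2(A_R)}^2+\|\nabla u\|_{L^2(A_R)}^2\big).\label{trace}
\end{gather}
Let $R\ge8R_0$. Testing \eqref{H1} with $\eta_R$ times a constant vector, we find
\[
\frac d{dt}\int\eta_Ru\,dx=\int(u\cdot\nabla\eta_R+\Delta\eta_R)(u-m_R)\,dx-\int\eta_R\nabla p\,dx .
\]
Here $|\nabla^j\eta_R|\le CR^{-j}$, and $\int\eta_R\,dx$ is a positive multiple of $R^2$. Hence
\[
|m_R'|\le CR^{-1}\big(1+|m_R|+\|\nabla p\|_{L^2(A_R)}\big).
\]
On the other hand, $m_R(t+T)=Qm_R(t)$ because $\eta_R$ is radial. Integration over one period gives
\[
\gamma_1\sup_t|m_R|\le C_0R^{-1}\big(1+\sup_t|m_R|\big).
\]
This proves \eqref{m1} with $C_1=\max\{2C_0,8E_1\}$.

In particular $|m_R|\le1$, so $\|u\|_{L^s(A_R)}\le C_sR^{2/s}$. This and \eqref{trace} give \eqref{m2}. For \eqref{m3}, take $s=120$ and use the embedding $H^1(A_R)\subset L^{120/59}(A_R)$, whose constant is uniform for $R\ge1$.
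\end{proof}

The use of radial cut-offs in the enstrophy balance goes back to \cite{GW}.

\begin{lemma}\label{ens}
Let $R\ge R_1$ and $\chi=1-\varphi_R$. Then
\begin{gather}
2\int_0^T\!\!\int\chi|\nabla W|^2dxdt=\int_0^T\!\!\int W^2(\Delta\chi+u_r\pt_r\chi)\,dxdt,\label{e1}\\
Z(2R)\le CR^{-\frac{59}{60}}.\label{e2}
\end{gather}
If $R\ge8R_1$, then
\begin{equation}\label{e3}
\sup_t\|\nabla W\|_{L^2(A_R)}^2+\int_0^T\|\nabla^2W\|_{L^2(A_R)}^2dt\le CZ(R/4).
\end{equation}
Moreover,
\begin{equation}\label{e4}
\lim_{R\to\infty}\sup_t\big(R^{-1}\|u\|_{L^2(A_R)}+\|\nabla u\|_{L^2(A_R)}\big)=0 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{m3},
\begin{equation}\label{flux}
\Big|\int W^2(\Delta\varphi_R+u\cdot\nabla\varphi_R)\,dx\Big|\le CR^{-\frac{59}{60}}\|W\|_{H^1(A_R)}^2 .
\end{equation}
Multiply \eqref{vort} by $2(\varphi_L-\varphi_R)W$ and let $L\to\infty$. By \eqref{flux} and \eqref{H3}, the terms on $A_L$ tend to zero in $L^1(0,T)$. Thus
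\begin{equation}\label{ensid}
\frac d{dt}\int\chi W^2dx+2\int\chi|\nabla W|^2dx=\int W^2(\Delta\chi+u_r\pt_r\chi)\,dx .
\end{equation}
Integration over a period gives \eqref{e1} and \eqref{e2}.

The time mean of $\int\chi W^2dx$ tends to zero as $R\to\infty$. So \eqref{flux} and \eqref{ensid} also show that $\sup_t\|W\|_{L^2(B_R^c)}\to0$. Apply \eqref{divcurl} to $u-\K(1_{B_\sigma}W)$, and note that $|\nabla\K(1_{B_\sigma}W)|\le C\sigma|x|^{-2}$ for $|x|\ge2\sigma$. For $R\ge4\sigma$ this gives
\[
\|\nabla u\|_{L^2(A_R)}\le\|W\|_{L^2(B_\sigma^c)}+C\sigma/R .
\]
Taking $\sigma=\sqrt R$ and using \eqref{m1} and \eqref{poin}, we obtain \eqref{e4}.

For \eqref{e3}, let $\zeta=\varphi_{2R}-\varphi_{R/4}$ and $H=\nabla W$. The function $\zeta$ equals one on $A_R$ and vanishes outside $A'=\{R/4<|x|<4R\}$. Differentiating \eqref{vort} and testing with $\zeta^2H$, we get
\begin{align*}
\frac12\frac d{dt}\|\zeta H\|_{L^2}^2+\|\nabla(\zeta H)\|_{L^2}^2
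\le{}&C\|H\|_{L^2(A')}^2+\|\nabla u\|_{L^2}\|\zeta H\|_{L^4}^2\\
&+\|u\cdot\nabla\zeta\|_{L^4}\|\zeta H\|_{L^4}\|H\|_{L^2(A')} .
\end{align*}
By \eqref{m2}, $\|u\cdot\nabla\zeta\|_{L^4}\le C$. The inequalities of Ladyzhenskaya and Young then give
\[
\frac d{dt}\|\zeta H\|_{L^2}^2+\|\nabla(\zeta H)\|_{L^2}^2\le C\|H\|_{L^2(A')}^2 .
\]
At some time $\|\zeta H\|_{L^2}^2\le Z(R/4)/T$. Integrating from that time over one period proves \eqref{e3}.
\end{proof}

\subsection{Decay estimates}
The goal of this subsection is the following result.

\begin{proposition}\label{decay}
For every $k>0$ there is $q_0=q_0(T,E_1,k)$ with the following property. If some $q\ge q_0$ is admissible for $\alpha$, then there is $c\in\R$ such that
\begin{equation}\label{dec}
W=O(|x|^{-k}),\qquad u=c\,\frac{x^\perp}{|x|^2}+O(|x|^{-2})
\end{equation}
as $|x|\to\infty$, uniformly in $t$.
\end{proposition}

The dependence of $q_0$ on $E_1$ cannot be removed. For every integer $l\ge3$ there is a non-circular, $(-1)$-homogeneous, steady Jeffery-Hamel flow in $\R^2\setminus\{0\}$ with zero flux and $l$-fold rotational symmetry \cite{Sverak}. Given a non-integer fraction $\alpha$, take for $l$ a multiple of its denominator and cut off the stream function radially near the origin. The resulting field satisfies \eqref{H1}--\eqref{H3} for some $E_1$, but not \eqref{dec}. We do not know whether a rigid obstacle can generate such a far field.

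From now on, $q$ is admissible and large. By \eqref{ar1}, $R_1\le C_1q/2$, so we may assume that
\begin{equation}\label{qlarge}
8R_1\le q^{\frac32}\le q^2/8 .
\end{equation}
We measure the non-circular part of the velocity by
\[
u^\sharp\triangleq u-\overline{u_\theta}\,e_\theta,\qquad N(R)\triangleq\sup_t\|u^\sharp\|_{L^\infty(A_R)} .
\]
Since $\overline{u_r}=0$, the field $\overline{u_\theta}\,e_\theta$ is the average of $u$ over the rotation group. Hence $u^\sharp$ is solenoidal, $\nabla u^\sharp\in L^2(\R^2)$, $\curl u^\sharp=\widetilde W$ and $u^\sharp_r=u_r$. Also, \eqref{H2} gives
\begin{equation}\label{shift}
W_n(t+T)-W_n(t)=(e^{-2\pi in\alpha}-1)W_n(t).
\end{equation}

\begin{lemma}\label{contr}
There is $C_2=C_2(T,E_1)\ge1$ such that, if $R\ge q^2$ and $N(R)\le1$, then
\begin{equation}\label{c0}
Z(2R)\le C_2\,\frac{1+RN(R)}{q^2}\,Z(R/4).
\end{equation}
\end{lemma}
\begin{proof}
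Write \eqref{H1} as $u_t+Wu^\perp+\nabla(p+\frac12|u|^2)=\nabla^\perp W$. The angular mean of its $e_\theta$ component is
\begin{equation}\label{swirl}
\pt_t\overline{u_\theta}+\overline{u_rW}=\pt_r\overline W .
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $\theta$ and over $t\in(0,T)$, and put $g(r)=\langle W\rangle$. Since $\overline{u_\theta}$ is $T$-periodic, \eqref{swirl} gives $\langle u_rW\rangle=g'$. Together with $\langle u_r\rangle=0$, this yields
\[
\langle W^2\rangle=\langle(W-g)^2\rangle+g^2,\qquad\langle u_rW^2\rangle=\langle u_r(W-g)^2\rangle+2gg' .
\]
The terms $g^2$ and $2gg'$ contribute $T\int\dv(g^2\nabla\chi)\,dx=0$ to the right side of \eqref{e1}. Therefore
\begin{equation}\label{c1}
Z(2R)\le C\,\frac{1+RN(R)}{R^2}\,\sup_t\|W-g\|_{L^2(A_R)}^2 .
\end{equation}

By \eqref{m2} and $N(R)\le1$, we have $|u|\le C$ on $A_R$. So \eqref{vort} and \eqref{e3} give
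\[
J\triangleq\int_0^T\|W_t\|_{L^2(A_R)}dt\le CZ(R/4)^{\frac12}.
\]
We split $W-g$ into three parts. Since $\overline W$ is $T$-periodic with mean $g$, we have $\|\overline W-g\|_{L^2(A_R)}\le J$. By \eqref{shift} and \eqref{ar1}, the sum of the modes with $0<|n|\le q/2$ has norm at most $qJ/2$. The sum of the modes with $|n|>q/2$ has norm at most $2q^{-1}\|\pt_\theta W\|_{L^2(A_R)}$. Using \eqref{e3} and $R\ge q^2$, we conclude that
\[
\sup_t\|W-g\|_{L^2(A_R)}\le C\Big(q+\frac Rq\Big)Z(R/4)^{\frac12}\le C\frac RqZ(R/4)^{\frac12}.
\]
Inserting this into \eqref{c1} gives \eqref{c0}.
\end{proof}

To apply Lemma \ref{contr} we need a bound for $N(R)$. For dyadic $S\ge q^{3/2}$, let
\[
\beta(S)\triangleq\sup_t\|\K(\eta_S\widetilde W)\|_{L^\infty(\R^2)} .
\]
All sums over $S$ below run over such dyadic numbers.

\begin{lemma}\label{vel}
For $R\ge q^2$,
\begin{equation}\label{v0}
N(R)\le\frac{Cq}R+C\sum_S\min\Big\{\frac{S^2}{R^2},\frac RS\Big\}\beta(S).
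\end{equation}
Moreover, for every dyadic $S\ge q^{3/2}$,
\begin{align}
\beta(S)&\le CS^{\frac12}Z(S/4)^{\frac14},\label{v1}\\
\beta(S)&\le CS^{\frac1{60}}q^{-\frac14}.\label{v2}
\end{align}
\end{lemma}
\begin{proof}
Let $S_0$ be the least dyadic number with $S_0\ge q^{3/2}$, and let $w_*=\varphi_{S_0/2}\widetilde W$. Then $\widetilde W=w_*+\sum_S\eta_S\widetilde W$ in $L^2$. By \eqref{divcurl},
\[
\nabla u^\sharp=\nabla\K w_*+\sum_S\nabla\K(\eta_S\widetilde W)\quad\text{in }L^2(\R^2).
\]
Hence the oscillation of $u^\sharp$ on $A_R$ is at most the sum of the oscillations of these fields. The function $w_*$ has zero integral and vanishes outside $B_{S_0}$, and $\|w_*\|_{L^1}\le CS_0$. Since $R\ge4S_0$ by \eqref{qlarge}, we have $|\K w_*|\le CS_0^2R^{-2}\le Cq/R$ on $A_R$. The mean of $u^\sharp$ with the weight $\eta_R$ equals $m_R$, and $|m_R|\le Cq/R$ by \eqref{m1}. Now \eqref{v0} follows from \eqref{bs3}.

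Fix $S$ and let $w=\eta_S\widetilde W$. For any scalar $\phi$, Wirtinger's inequality on circles gives
\begin{equation}\label{wirt}
\|\nabla(\eta_S\widetilde\phi)\|_{L^2}\le C\|\nabla\phi\|_{L^2(A_S)}.
\end{equation}
Thus, by \eqref{H3}, \eqref{e3} and \eqref{e2}, for all $t$,
\begin{equation}\label{w}
\|w\|_{L^2}\le C,\qquad\|\nabla w\|_{L^2}\le CZ(S/4)^{\frac12}\le CS^{-\frac12+\frac1{120}} .
\end{equation}
This and \eqref{bs2} prove \eqref{v1}.

It remains to prove \eqref{v2}. For a test function $\phi$, equation \eqref{vort} gives
\[
\int w_t\phi\,dx=\int W_t\,\eta_S\widetilde\phi\,dx=\int(uW-\nabla W)\cdot\nabla(\eta_S\widetilde\phi)\,dx .
\]
By \eqref{dual}, \eqref{wirt} and \eqref{m3}, it follows that
\[
\|\K w(t+T)-\K w(t)\|_{L^2}\le CS^{\frac1{60}}\int_0^T\|W\|_{H^1(A_S)}dt\le CS^{\frac1{60}} .
\]
By \eqref{shift}, the square of the left side is $\sum_n\gamma_n^2\|\K w_n(t)\|_{L^2}^2$. Put $d_n=\gamma_n+|n|/S$. Adding the first inequality of \eqref{bs1}, we get
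\begin{equation}\label{dn}
\sum_{n\ne0}d_n^2\|\K w_n\|_{L^2}^2\le CS^{\frac1{30}} .
\end{equation}

We split the sum in \eqref{bs2} at $X=S^{2/3}$. Since $S\ge q^{3/2}$, each of $S/q$, $X$ and $q$ is at most $Sq^{-1/2}$. So \eqref{ar2} gives
\[
\sum_{0<|n|\le X}d_n^{-1}\le CSq^{-\frac12}\log S .
\]
By H\"older's inequality, \eqref{dn} and \eqref{w}, the low modes contribute at most
\[
CS^{-\frac12}\Big(\sum_{0<|n|\le X}d_n^{-1}\Big)^{\frac12}\Big(\sum_nd_n^2\|\K w_n\|_{L^2}^2\Big)^{\frac14}\|w\|_{L^2}^{\frac12}\le Cq^{-\frac14}S^{\frac1{120}}(\log S)^{\frac12}.
\]
By \eqref{bs1} and \eqref{w}, the high modes contribute at most
\[
CS\sum_{|n|>X}|n|^{-\frac32}\|\nabla w_n\|_{L^2}\le C\frac SX\|\nabla w\|_{L^2}\le CS^{-\frac16+\frac1{120}}\le Cq^{-\frac14}S^{\frac1{120}} .
\]
These two bounds give \eqref{v2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
We may assume $k\ge62$. Put $\ell=2k+2\ge126$ and $\varepsilon=8^{-\ell}/(2C_2)$, and let $q^{-2}\le\varepsilon$. Constants $C_k$ may depend on $T$, $E_1$ and $k$, but not on $q$ or $R$. We claim that, if $q$ is large enough, then
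\begin{equation}\label{claim}
RN(R)\le\varepsilon q^2\quad\text{for every dyadic }R\ge q^2 .
\end{equation}

Fix such an $R$, and suppose that \eqref{claim} holds at all dyadic radii $R'\in[q^2,R)$. At these radii $N(R')\le1$, and Lemma \ref{contr} gives $Z(2R')\le8^{-\ell}Z(R'/4)$. Since $Z\le C$, iteration yields
\begin{equation}\label{Zdec}
Z(S/4)\le C_k(S/q^2)^{-\ell}\quad\text{for dyadic }S\in[q^2,R].
\end{equation}
Let $\rho=q^{21/10}$, and note that $\rho^{1/60}q^{-1/4}\le q^{-1/5}$.

If $R\le\rho$, then \eqref{v0} and \eqref{v2} give
\[
RN(R)\le Cq+CR^{1+\frac1{60}}q^{-\frac14}\le Cq+C\rho q^{-\frac15}\le Cq^{\frac{19}{10}} .
\]

If $R>\rho$, we split the sum in \eqref{v0} into three ranges. For $S\le\rho$, \eqref{v2} gives $\beta(S)\le Cq^{-1/5}$. For $\rho<S\le R$ we have $S/q^2\ge S^{1/21}$. Hence $Z(S/4)\le C_kS^{-6}$ by \eqref{Zdec}, and $\beta(S)\le C_kS^{-1}$ by \eqref{v1}. For $S>R$ we have $Z(S/4)\le Z(R/4)\le C_kR^{-6}$, so $\beta(S)\le C_kS^{1/2}R^{-3/2}$. Summing the three geometric series, we find
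\[
RN(R)\le Cq+Cq^{-\frac15}\frac{\rho^2}R+C_k\le C_kq^{\frac{19}{10}} .
\]

Choose $q_0$ so that \eqref{qlarge}, $q^{-2}\le\varepsilon$ and $C_kq^{-1/10}\le\varepsilon$ hold for $q\ge q_0$. Then \eqref{claim} holds at $R$ in both cases. By induction, \eqref{claim} and \eqref{Zdec} hold at all dyadic radii from $q^2$ on.

From here on, implied constants may depend on $q$. By \eqref{Zdec} and \eqref{e3}, $\sup_t\|\nabla W\|_{L^2(A_R)}=O(R^{-k-1})$. Since $W(t)\in L^2$, Hardy's inequality gives
\[
\|W\|_{L^2(B_R^c)}\le\big\||x|\nabla W\big\|_{L^2(B_R^c)}=O(R^{-k}).
\]
By \eqref{claim} and \eqref{m2}, the drift in \eqref{vort} is bounded for large $|x|$. The local $L^2$--$L^\infty$ estimate on unit parabolic cylinders \cite[Chapter III, \S8]{LSU} then gives $W=O(|x|^{-k})$.

Let $\Gamma(t)=\int_{\R^2}W\,dx$. Splitting the Biot-Savart integral at radius $|x|/2$, we obtain
\[
\K W=\frac{\Gamma(t)}{2\pi}\frac{x^\perp}{|x|^2}+O(|x|^{-2}).
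\]
By \eqref{divcurl}, $u-\K W$ is constant in $x$, and this constant is zero by \eqref{m1}.

Finally, $2\pi r\,\overline{u_\theta}=\int_{B_r}W\,dx\to\Gamma(t)$ as $r\to\infty$. Multiply \eqref{swirl} by $2\pi r$ and average over $r\in(R,2R)$. The time derivative of the averaged circulation is then bounded by $R^{-1}\int_{A_R}(|\nabla W|+|uW|)\,dx$, which tends to zero uniformly in $t$. So $\Gamma$ is constant, and \eqref{dec} holds with $c=\Gamma/2\pi$.
\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\label{final}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $(v^L,P^L)$ be given by Proposition \ref{priori}, with $\int_{\Omega_3}P^L\,dx=0$. Fix $R\ge4$. By \eqref{est0} and Poincar\'e's inequality, $v^L$ is bounded in $L^\infty(0,T;H^1(\Omega_R))\cap L^2(0,T;H^2(\Omega_R))$, and $P^L$ is bounded in $L^2(0,T;H^1(\Omega_R))$, uniformly in $L>R$. Equation \eqref{eqL} then bounds $v^L_t$ in $L^2(0,T;L^2(\Omega_R))$.

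By the Aubin-Lions lemma and a diagonal argument, a subsequence converges to a $T$-periodic pair $(v,P)$. For every $R$, the convergence is weak (or weak-$*$) in the spaces above, and the velocities converge strongly in $L^2(0,T;H^1(\Omega_R))$. This suffices to pass to the limit in \eqref{eqL}. Thus $U=a+v$ and $P$ solve \eqref{eq}--\eqref{bc}, and $\E(U,P)\le E_0$ by lower semicontinuity.

Now let $(U,P)$ be any strong solution. The field $u$ in \eqref{lab} satisfies \eqref{e4}. Since $h$ is bounded, $U$ satisfies \eqref{e4} as well. The trace inequality \eqref{trace}, applied to $U$, gives \eqref{meanfar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $q_0$ from Proposition \ref{decay}, with $E_1=E_1(\Omega,T,M,E)$. In both cases of the theorem, some $q\ge q_0$ is admissible for $\alpha$, so \eqref{dec} holds. Since $y=Q_\vartheta(x-x_c)$ and $x_c$ is bounded, this is \eqref{profile} with $c$ in place of $\M/4\pi$.

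To identify $c$, let $\Omega(t)$ be the fluid domain in the inertial frame. Its boundary moves with the velocity $u$. For large $R$, test the momentum equation in $\Omega(t)$ with the solenoidal field $b_R=\varphi_R(y)y^\perp$. Since $\D(b_R)$ vanishes outside $A_R$, we obtain
\begin{align*}
\frac d{dt}\int_{\Omega(t)}u\cdot b_R\,dy={}&\int_{\pt\Omega(t)}y^\perp\cdot\big(2\D(u)\nu-p\nu\big)\,ds\\
&+\int_{A_R}\big(u\cdot\Delta b_R+r\varphi_R'\,u_ru_\theta\big)\,dy ,
\end{align*}
where the prime denotes $\pt_r$. By \eqref{H2}, the left side has mean zero over a period. By \eqref{lab}, the boundary integral has mean $\M$.

On $A_R$ we have $r\varphi_R'u_ru_\theta=O(R^{-3})$ by \eqref{dec}, and
\[
\Delta b_R=\Big(\varphi_R''+\frac3r\varphi_R'\Big)y^\perp=O(R^{-1}).
\]
So only the leading term of $u$ contributes in the limit, and
\[
0=\M+2\pi c\int_0^\infty(r\varphi_R''+3\varphi_R')\,dr+O(R^{-1})=\M-4\pi c+O(R^{-1}).
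\]
Letting $R\to\infty$ gives $c=\M/4\pi$.
\end{proof}

\end{document}
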